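# Separating vaccine waning, calendar time and depletion of susceptibles via nested trial emulation

Claude

*Autonomous unpublished manuscript*

## Abstract

Estimated vaccine effectiveness (VE) can fall because immunity wanes, because the pathogen changes, or because high-risk people are removed faster from the unvaccinated group. The third mechanism is driven by unmeasured frailty, and separating it from the first two is a long-standing problem. This manuscript shows that nested trial emulation separates all three in the leaky vaccine model. Individual-level VE is point identified, as an unrestricted function of calendar time and time since vaccination, once two strata have non-proportional forces of infection. The forces of infection are unknown, and the frailty distribution is arbitrary and may differ between strata. When trials start throughout follow-up and protection begins without delay, non-proportionality is also necessary. Under regularity conditions, an inverse probability weighted estimator is within $O_p\{(\log n)^4/\sqrt n\}$ of the estimator that knows the frailty distribution. It yields root-$n$ tests for waning and for change over calendar time. With five strata in general position, identification extends to unrecorded infections and, for the initial rate of waning, to person-specific vaccine responses. Finally, the testable implications of no waning are characterized when frailty may change arbitrarily over time.

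## 1 Introduction

Decisions about boosters and vaccine reformulation rest on observed declines in vaccine effectiveness (VE). A decline with time since vaccination argues for another dose, whereas a decline over calendar time argues for a new formulation. DeMonte, Shook-Sa and Hudgens (2024) estimated VE on both time scales by nested trial emulation (NTE), in which a hypothetical trial is started at each of many dates. They standardized the trials to a common distribution of measured covariates, and cautioned that differences between trials could still reflect unmeasured risk factors.

That caution points to a third explanation for declining VE. People at highest risk are infected first, and they are infected sooner if unvaccinated. This *depletion of susceptibles* makes a perfectly durable vaccine appear to weaken, even in a randomized trial (Hernán, 2010; Lipsitch et al., 2019; Fay et al., 2026). Halloran et al. (1997) described distinguishing the causes of time-varying VE as an open challenge.

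Several partial answers are available. Kanaan and Farrington (2002) fit parametric models. Placebo crossover can reduce the bias but does not remove it (Fintzi and Follmann, 2021). Janvin and Stensrud (2025) give sharp bounds on waning, and Perényi et al. (2025) test a null hypothesis under which each person's response to exposure is fixed. Ashby et al. (2025) correct the bias using data on a second, vaccine-irrelevant infection. He et al. (2026) combine site-specific baseline hazards with a common vaccine effect, and note that unmeasured heterogeneity within sites remains a source of bias. On the negative side, Musta and Mooij (2025) show that the survival curves of a two-arm trial can be compatible with both waning and its absence; see also Liu (2026).

The closest identification results come from econometrics. Elbers and Ridder (1982) use a covariate that is independent of frailty and multiplies the hazard by a constant, together with a moment condition. Abbring and van den Berg (2003) use conditions of this type for treatments started during follow-up. They also allow unmeasured confounding of treatment timing, which is not attempted here. A geographic region is not such a covariate, because regions have different populations and different epidemics. Brinch (2007) uses groups with different histories but the same current individual hazard, which waning rules out. Van den Berg and van Ours (1996) exploit calendar-time variation when the two time scales act multiplicatively.

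This manuscript shows that differences between regional epidemics, usually treated as a nuisance, identify the individual-level effect when vaccination is staggered. The main result needs no instrument, negative control, repeated event or frailty moment, and it places no restriction on how the two time scales interact. It uses only dates of vaccination and first infection, a severity indicator, and baseline covariates.

Section 2 defines the estimand and the data. Section 3 gives the identification theorem, an estimator and tests. Section 4 examines how far the model can be relaxed, and Section 5 discusses limitations. Proofs are in the Appendices.

## 2 Motivation and data description

The questions that matter for policy concern a fixed person rather than a changing risk set:

- **Q1.** On a given date, is a person less protected if vaccinated longer ago?
- **Q2.** At a given time since vaccination, does that person's protection depend on the date?

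### 2.1 Target trials and estimand

Calendar time runs over $[0,\tau]$. A target trial starts at each date $v\in[0,J]$, where $0<J\le\tau$, so a daily or weekly sequence of trials is idealized as a continuum. Let $v=\infty$ denote never being vaccinated, and let
$$\mathcal W=\{(v,t):0\le v\le J,\ v\le t\le\tau\}.$$
Time since vaccination is $k=t-v$. Let $T^v$ be the potential date of first infection under vaccination at $v$, and let $Y^v$ indicate that this infection is severe. Let $X$ denote measured baseline covariates. The stratum $S\in\{1,2\}$, for example the province of residence, is a function of $X$.

Each person has an unmeasured frailty $U\ge0$ for infection and $Z\ge0$ for severity. Given $(X,U,Z)$, the vaccine acts in the leaky, or multiplicative, manner of Smith et al. (1984):
$$
\begin{aligned}
\text{hazard of }T^v\text{ at }t&=U\,\lambda_S(t)\,\theta(v,t),\\
P(Y^v=1\mid T^v=t,X,U,Z)&=Z\,\sigma_S(t)\,\eta(v,t),
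\end{aligned}\tag{1}
$$
with $\theta=\eta=1$ for $t<v$. The force of infection $\lambda_s$ and the severity factor $\sigma_s$ are unknown. The joint law of $(X,U,Z)$ is unrestricted.

Put $\theta^*=\theta\eta$. The estimands are $1-\theta(v,v+k)$ and $1-\theta^*(v,v+k)$, the individual-level VE against infection and against severe disease. Q1 concerns variation in $v$ at fixed $t$, and Q2 concerns variation in $v$ at fixed $k$.

Conventional analyses do not recover these quantities. Write
$$\Lambda_s(t)=\int_0^t\lambda_s(u)\,du,\qquad H_s(v,t)=\int_0^t\lambda_s(u)\theta(v,u)\,du .$$
If $\theta\equiv\theta_0<1$ on $\mathcal W$ and $U$ is gamma distributed with mean 1 and variance $\nu$, the population hazard ratio is $\theta_0(1+\nu\Lambda_s)/(1+\nu H_s)$. It generally varies on both time scales although nobody's protection changes.

### 2.2 Observed data

Let $V\in[0,J]\cup\{\infty\}$ be the date on which a person would be vaccinated if still uninfected. Its conditional density on $[0,J]$ is $\pi(v\mid X)$, and $\bar\pi(t\mid X)=P(V>t\mid X)$. For each of $n$ independent and identically distributed individuals the data are $X$, the infection date $T$ and severity $Y$ if $T\le\tau$, and $V$ if $V\le\min(T,\tau)$.

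The emulated trials provide the cumulative risk of infection and the incidence of severe disease:
$$F_s(v,t)=P(T^v\le t\mid S=s),\qquad f_s(v,t)=\partial_tP(T^v\le t,\,Y^v=1\mid S=s).$$
Derivatives on the boundary of $\mathcal W$ are one-sided. Statements about infection are the special case $Y\equiv1$, in which $Z=\sigma_s=\eta=1$ and $f_s=\partial_tF_s$.

## 3 Methods

### 3.1 Identifiability assumptions

- **I.** Variables are measured without error, there is no interference, and $(T,Y)=(T^V,Y^V)$.
- **II.** $V$ is independent of the potential outcomes given $X$.
- **III.** $\pi(v\mid X)>0$ on $[0,J]$, and $P(V=\infty\mid X)>0$.
- **IV.** Model (1) holds with $P(UZ>0\mid S=s)>0$. The functions $\lambda_s,\sigma_s$ are positive and continuous on $[0,\tau]$, and $\theta,\eta$ are positive and continuous on $\mathcal W$.
- **V.** There is a lag $k_0\in[0,\tau)$, possibly zero and not necessarily known, such that $\theta(v,t)=1$ for $t<v+k_0$. If $v+k_0<\tau$, then $\theta(v,t)<1$ for all $t$ slightly larger than $v+k_0$.

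Assumptions I–III are the usual assumptions of trial emulation. Assumption IV requires the individual-level effect, but nothing else, to be shared by the two strata. Assumption V allows protection to begin either abruptly or gradually. Protection begins on the dates in
$$I=\big(k_0,\ \min(J+k_0,\tau)\big).$$

Under I–IV, for any bounded function $h$,
$$
\begin{aligned}
E\left[\frac{Y\,h(V,T)\,1\{(V,T)\in\mathcal W\}}{\pi(V\mid X)}\,\middle|\,S=s\right]&=\iint_{\mathcal W}hf_s,\\
E\left[\frac{Y\,h(T)\,1(T<V,\,T\le\tau)}{\bar\pi(T\mid X)}\,\middle|\,S=s\right]&=\int_0^\tau h(t)f_s(\infty,t)\,dt.
\end{aligned}\tag{2}
$$
Both identities follow by conditioning on $(X,V)$. By continuity, and because $f_s(v,t)=f_s(\infty,t)$ for $t<v$, they identify $f_s$. Taking $Y\equiv1$ identifies $F_s$.

### 3.2 Identification of the VE surface

For $y>0$ define
$$M_s(y)=1-E(e^{-Uy}\mid S=s),\qquad N_s(y)=E(ZUe^{-Uy}\mid S=s).$$
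Both functions are real analytic, and $M_s'$ and $N_s$ are positive. Model (1) gives $F_s=M_s(H_s)$ and $f_s=\lambda_s\sigma_s\theta^*N_s(H_s)$. With $\gamma_s=\log N_s\circ M_s^{-1}$, for $t>0$,
$$
\log f_s(v,t)=\log\{\lambda_s(t)\sigma_s(t)\}+\log\theta^*(v,t)+\gamma_s\{F_s(v,t)\}.\tag{3}
$$
Thus depletion acts only through the cumulative risk, which is identified. The problem is to determine the unknown function $\gamma_s$ when $\theta^*$ is unrestricted.

**Theorem 1.** *Suppose Assumptions I–V hold.*

*(a) If $\lambda_2/\lambda_1$ is not constant on $I$, then $\theta$ and $\eta$ are identified on all of $\mathcal W$. That is, every structure satisfying I–IV with the same observed data law has the same $\theta$ and $\eta$. In each stratum, $\lambda_s$ and the law of $U$ are identified up to the rescaling $(U,\lambda_s)\mapsto(cU,\lambda_s/c)$.*

*(b) If $\lambda_2/\lambda_1$ is constant on $[0,\tau]$, then neither $\theta$ nor $\theta^*$ is identified.*

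*In particular, if $J=\tau$ and $k_0=0$, individual-level VE is identified if and only if the two forces of infection are not proportional.*

The proof uses the nesting of the trials. At every date in $I$, a vaccinated cohort branches away from the unvaccinated cohort. If two different depletion functions fit the same data, these branchings force the cumulative exposure $H_2$ to be locally a function of $H_1$ across cohorts. This is possible only when the epidemics are proportional.

Staggered vaccination is essential. Consider a single trial starting at $v=0$ with constant effect $\theta_0\in(0,1)$. Let the frailties in the two strata have Laplace transforms $(1+y)^{-1}$ and $\exp\{2-2(1+y)^{1/2}\}$. The population hazard ratios are
$$\theta_0\frac{1+\Lambda_1}{1+\theta_0\Lambda_1}\qquad\text{and}\qquad\theta_0\left(\frac{1+\Lambda_2}{1+\theta_0\Lambda_2}\right)^{1/2}.$$
Over a short follow-up they can be made equal by taking $\Lambda_2$ to be a nonlinear function of $\Lambda_1$. The epidemics are then non-proportional, yet the data equal those of a frailty-free population with a common waning effect.

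The rate of waning also has a closed form. Following Horowitz (1996), the unknown $M_s$ is eliminated by a ratio of derivatives. Put
$$q_s=\partial_tF_s/\partial_vF_s,\qquad B=\partial_t\log|q_1/q_2|.$$
Call an interior point of $\mathcal W$ *regular* if $\partial_vF_1\ne0$, $\partial_vF_2\ne0$ and $q_1\ne q_2$ there. At such a point the curves of equal risk in the two strata cross.

**Corollary 1.** *Suppose I–IV hold, $\theta\in C^2(\mathcal W)$ and $\lambda_s\in C^1$. At every regular point with $t<J$ and $\theta(t,t)<1$, the rate of waning is*
$$
-\partial_v\log\theta(v,t)=\frac{B(v,t)-B(t,t)}{q_1(v,t)-q_2(v,t)} .
$$

Complete ascertainment is not needed to identify $\theta$. Suppose each person's infection is recorded with a person-specific probability that does not depend on time or vaccination. Recorded infections then follow the hazard model in (1), with an additional atom of frailty at zero.

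### 3.3 Inverse probability weighted estimator

Subtracting (3) between strata removes the vaccine effect:
$$
\log f_1-\log f_2=\rho(t)+\gamma_1(F_1)-\gamma_2(F_2),\tag{4}
$$
where $\rho$ is an unknown function of calendar time. The estimator fits (4) by least squares and then subtracts the fitted depletion term from the observed log incidence ratio.

#### 3.3.1 Conditions

Define the weights
$$W_s=\frac{1(S=s,\,V\le J)}{P(S=s)\,\pi(V\mid X)},\qquad W_s^0=\frac{1(S=s,\,T<V,\,T\le\tau)}{P(S=s)\,\bar\pi(T\mid X)}.$$

- **VI.** The functions $\lambda_s,\sigma_s,\theta,\eta$ are $C^3$ on $[0,\tau]$ or $\mathcal W$. Both $\pi(v\mid X)$ and $P(V=\infty\mid X)$ are bounded away from zero and infinity. The weights are known, or are correctly specified functions of a finite-dimensional parameter $\kappa$. In the latter case they have two uniformly bounded derivatives near the true $\kappa$, and $\hat\kappa$ is asymptotically linear with a square-integrable influence function.

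Near a regular point, $(a,t)=(F_1,t)$ are coordinates. Write $F_2=\Phi(a,t)$ and
$$\zeta=\partial_t\Phi/\partial_a\Phi=(q_2-q_1)\,\partial_vF_1 .$$
The *curvature* is $\partial_a\partial_t\log|\zeta|$. Up to a nonzero factor, it is the classical curvature of the three families of level curves of $t$, $F_1$ and $F_2$ (Blaschke and Bol, 1938).

The regression is fitted on a fixed finite family of closed discs $D_i$ consisting of regular points. Call the family *admissible* if $\mathcal I=\bigcup_iF_1(\operatorname{int}D_i)$ is an interval and the curvature is nonzero at some point of the discs. Admissibility depends only on the identified surfaces $F_1,F_2$. Call $a$ a *regular level* if $F_1=a$ at some regular point.

**Proposition 1.** *Suppose I–IV and VI hold. Let $t_0\in(0,J)$ satisfy $\theta(t_0,t_0)<1$ and $(\lambda_2/\lambda_1)'(t_0)\ne0$. Then $F_1(\infty,t_0)$ is a regular level. Every compact interval of regular levels that contains it lies in $\mathcal I$ for some admissible family.*

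The surface is estimated on a compact set $\mathcal C\subset\operatorname{int}\mathcal W$ such that
$$F_1(v,t)\in\mathcal I\quad\text{and}\quad F_1(\infty,t)\in\mathcal I\qquad\text{for all }(v,t)\in\mathcal C.\tag{5}$$
For example, suppose $J=\tau$, $\theta<1$ on $\mathcal W$, and $(\lambda_2/\lambda_1)'\ne0$ on $(0,\tau)$. By Proposition 1, every such compact set then satisfies (5) for some admissible family. Stationary points of $\lambda_2/\lambda_1$ are allowed if the corresponding levels are regular.

#### 3.3.2 Estimation procedures

Let $K$ be a symmetric Lipschitz kernel supported on $[-1,1]$, with $\int K=1$ and $\int u^2K(u)\,du=0$. Put $b=n^{-1/5}$ and $K_b(u)=K(u/b)/b$, and let $\mathbb P_n$ denote the sample mean.

*Step 1.* Compute the preliminary estimates
$$
\begin{aligned}
\hat f_s(v,t)&=\mathbb P_n\{\hat W_sY K_b(V-v)K_b(T-t)\},&\hat f_s(\infty,t)&=\mathbb P_n\{\hat W_s^0YK_b(T-t)\},\\
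\hat F_s(v,t)&=1-\mathbb P_n\{\hat W_sK_b(V-v)1(T>t)\},&\hat F_s(\infty,t)&=\mathbb P_n\{\hat W_s^01(T\le t)\}.
\end{aligned}
$$
On compact subsets of $\operatorname{int}\mathcal W$ and for large $n$, these use only observed quantities.

*Step 2.* Let $\Omega$ be the disjoint union of the discs, with Lebesgue measure. Let $\Pi$ subtract from a function on $\Omega$ its mean over $v$, at fixed $t$ and within each disc. With $m=\lceil(\log n)^2\rceil$, choose polynomials $\hat p_1$ and $\hat p_{2,i}$ of degree at most $m$ to minimize
$$
\sum_i\iint_{D_i}\Big[\Pi\big\{\log\hat f_1-\log\hat f_2-p_1(\hat F_1)+p_{2,i}(\hat F_2)\big\}\Big]^2 .
$$

*Step 3.* Set
$$
\log\hat\theta^*(v,t)=\log\frac{\hat f_1(v,t)}{\hat f_1(\infty,t)}-\hat p_1\{\hat F_1(v,t)\}+\hat p_1\{\hat F_1(\infty,t)\}.\tag{6}
$$
These steps are well defined with probability tending to one. Let $\hat\theta^*_{\rm or}$ be the oracle estimator that knows the frailty law and uses $\gamma_1$ in place of $\hat p_1$ in (6).

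**Theorem 2.** *Suppose I–IV and VI hold, the discs are admissible, and $\mathcal C$ satisfies (5).*

*(a) The estimator satisfies*
$$\sup_{\mathcal C}\big|\log\hat\theta^*-\log\hat\theta^*_{\rm or}\big|=O_p\{(\log n)^4/\sqrt n\}.$$
*This remains true if other uniformly consistent preliminary estimates are used in (6) for both estimators.*

*(b) For every bounded measurable $u$ on $\mathcal C$, the estimator $\iint_{\mathcal C}u\log\hat\theta^*$ is asymptotically linear. In particular, for some finite $\varsigma_u^2$,*
$$\sqrt n\iint_{\mathcal C}u\,(\log\hat\theta^*-\log\theta^*)\xrightarrow{d}N(0,\varsigma_u^2).$$

With bandwidth $n^{-1/8}$ in Step 3, the oracle has the usual pointwise rate $n^{-3/8}$ for a three times differentiable surface. By part (a), not knowing the frailty distribution changes neither that rate nor the pointwise limit law.

### 3.4 Testing for waning and for change over calendar time

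Let $u_1$ equal $k$ minus its average over the section of $\mathcal C$ with the same $t$. Let $u_2$ equal $t$ minus its average over the section with the same $k$. Put $\psi_j=\iint_{\mathcal C}u_j\log\theta^*$.

If there is no waning, then $\psi_1=0$ however protection changes over calendar time. If there is no change over calendar time, then $\psi_2=0$ however protection wanes. These are individual-level counterparts of the trend contrast of DeMonte et al. (2024), and neither depends on the frailty distribution.

No variance formula is required. Split the sample at random into a fixed number $L\ge2$ of equal parts, and estimate $\psi_j$ in each. If $\varsigma_{u_j}>0$, Theorem 2 implies that the $t$ statistic of these estimates, centered at $\psi_j$, converges to Student's law with $L-1$ degrees of freedom (cf. Ibragimov and Müller, 2010). This gives confidence intervals of length $O_p(n^{-1/2})$, and tests for Q1 and Q2 that are consistent whenever $\psi_j\ne0$.

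## 4 Relaxing the model

### 4.1 Unrecorded infections and person-specific responses

Two complications arise in many applications. First, a registry may record only severe cases, while unrecorded mild infections cause most of the depletion (Kahn et al., 2022). Second, the response to vaccination may differ between people. Additional strata address both.

Let $S\in\{1,\dots,G\}$ and suppose only severe cases are recorded. Assume I–III, with $V$ now the date of vaccination in the absence of a severe case. Then (2) identifies $f_s$ but not $F_s$.

Assume (1) with $\sigma_s\equiv1$, positive $\lambda_s\in C^1$ and $P(UZ>0\mid S=s)>0$. Each person now has their own surfaces $(\theta,\eta)$, drawn from an unknown law independently of $(X,U,Z)$. The surfaces lie in a bounded subset of $C^2(\mathcal W)$, with $\eta>0$ and $0\le\theta\le1$. Assume also that $P\{0<\theta(t,t)<1\}>0$ for every $t\le J$.

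Define
$$e_s(t,y)=-\lambda_s(t)(\log N_s)'(y),\qquad e_s(t)=e_s\{t,\Lambda_s(t)\},$$
$$d_s(t)=\lambda_s(t)^2(\log N_s)''\{\Lambda_s(t)\},\qquad \ell_s(t)=\lambda_s'(t)/\lambda_s(t).$$
Here $e_s(t)$ and $d_s(t)$ are the mean and variance of the hazard $U\lambda_s(t)$ among unvaccinated severe cases at $t$, and $\ell_s$ is the epidemic growth rate. Regard $1,e,e^2,d,\ell$ as vectors in $\mathbb R^G$, with products taken coordinatewise.

**Theorem 3.** *(a) If $\ell\notin\operatorname{span}\{1,e,e^2,d\}$ at $t\in(0,J)$, then the initial rate of waning of mean protection, $-\partial_vE\theta^*(v,t)|_{v=t}$, is identified.*

*(b) Consider the submodel in which $\theta>0$ and $\eta$ are common to all persons. Suppose $1,e,e^2,d,\ell$ are linearly independent at some $t_0\in(0,J)$. Suppose also that the $G$ numbers $e_s\{t,H_s(v,t)\}$ are not all equal at any point of $\mathcal W$ with $v>0$. Then $\theta$ and $\eta$ are identified on all of $\mathcal W$.*

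Part (b) recovers VE against infection from severe cases alone. With gamma frailties and constant $Z$, $d_s=e_s^2/(1+\text{shape}_s)$, and the shapes, $e_s(t_0)$ and $\ell_s(t_0)$ can be varied freely. In that family the rank condition therefore holds generically when $G\ge5$.

### 4.2 Frailty that changes arbitrarily over time

Some restriction on frailty is unavoidable. Consider weeks $t=1,\dots,\tau$, with $t=\tau+1$ meaning no infection. Vaccination takes effect at the start of week $v$, with $v=\tau+1$ meaning never. Within a stratum, NTE gives an array $Q(v,t)=P(T^v=t)$ satisfying $Q(v,t)=Q(\tau+1,t)$ for $t<v$.

Call the array *compatible with no waning* if it is generated by a population of the following kind. Each person has arbitrary weekly infection probabilities $p_t^0$ when unvaccinated and $p_t^1\le p_t^0$ when vaccinated, and these do not depend on $v$.

**Proposition 2.** *The array is compatible with no waning if and only if $Q(v,t)\ge Q(v+1,t)$ for all $1\le v<t\le\tau+1$.*

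These conditions are a many-trial analogue of instrumental inequalities (Balke and Pearl, 1997; Kitagawa, 2015). They say that earlier vaccinees have at least as many infections in every later week, but no more in total. The usual evidence for waning, higher incidence among those vaccinated earlier, therefore cannot by itself establish waning without a model for frailty.

## 5 Conclusion

Under leaky protection, waning, change over calendar time and depletion of susceptibles can be separated using staggered vaccination in two strata with non-proportional epidemics. The frailty distribution need not be modeled, and under the conditions of Theorem 2 estimating it has no first-order cost for the VE surface.

The results have limits. They assume no unmeasured confounding, time-constant multiplicative frailty, and an individual-level effect shared by the strata. With person-specific responses, only the initial rate of waning is shown to be identified. If enrollment ends long before follow-up, identification at late dates relies on analytic continuation, and condition (5) may fail there.

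The inference is asymptotic, treats the discs as fixed, and is not claimed to be efficient. Precision may be poor when events are rare or the epidemics are nearly proportional. No simulation or data analysis is reported here. Finite-sample performance, efficient estimation and inference under contagion are natural next steps.

## Appendices

Appendix A1 proves the results of Section 3.2, Appendix A2 those of Section 3.3, and Appendix A3 those of Section 4. Throughout, $r=\lambda_2/\lambda_1$, tildes mark a second structure, and $c,C$ denote positive constants.

## Appendix A1 Identifiability

**Lemma A.1.** *Suppose IV and V hold and $r$ is not constant on $I$. Let $g_s$ be real analytic on an open interval containing $H_s(v,t)$ for all $v\in[0,J]\cup\{\infty\}$ and $t\in(0,\tau]$. If*
$$g_1\{H_1(v,t)\}-g_2\{H_2(v,t)\}=g_0(t)\tag{A.1}$$
*for all such $v$ and $t$, then $g_1$ and $g_2$ are constant.*

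*Proof.* Taking $v=\infty$ shows that $g_0$ is $C^1$, with
$$g_0'=g_1'(\Lambda_1)\lambda_1-g_2'(\Lambda_2)\lambda_2 .$$
Fix $t_0\in I$ and let $v=t_0-k_0$. For $t$ slightly larger than $t_0$, Assumption V gives
$$\Delta_s(t):=\Lambda_s(t)-H_s(v,t)=\int_{t_0}^t\lambda_s(u)\{1-\theta(v,u)\}\,du>0 .$$
The ratio $\Delta_2/\Delta_1$ is a weighted average of $r$ over $[t_0,t]$, so it tends to $r(t_0)$ as $t\downarrow t_0$.

Subtract (A.1) at $v$ from (A.1) at $\infty$. The mean value theorem gives $g_1'(y_1)\Delta_1=g_2'(y_2)\Delta_2$, where $y_s\to\Lambda_s(t_0)$. Dividing by $\Delta_1$ and letting $t\downarrow t_0$ yields $g_0'(t_0)=0$. Hence $g_0$ equals a constant $c_0$ on $I$.

If $g_2$ is constant, then $g_1$ is constant on $\Lambda_1(I)$, and so everywhere by analyticity. Suppose instead that $g_2$ is not constant. The zeros of $g_2'$ are isolated, so $g_2'\{\Lambda_2(t_0)\}\ne0$ for all $t_0\in I$ outside a locally finite set. Fix such a $t_0$ and again let $v=t_0-k_0$.

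Using the local inverse of $g_2$, define the analytic function $\chi=g_2^{-1}\circ(g_1-c_0)$ near $\Lambda_1(t_0)$. For $t$ near $t_0$, (A.1) gives
$$\Lambda_2(t)=\chi\{\Lambda_1(t)\},\qquad H_2(v,t)=\chi\{H_1(v,t)\}.$$
Differentiate in $t$ and cancel $\theta(v,t)>0$. For $t$ slightly larger than $t_0$,
$$\chi'\{\Lambda_1(t)\}=r(t)=\chi'\{H_1(v,t)\}.$$
By Rolle's theorem, $\chi''$ vanishes between the distinct points $H_1(v,t)$ and $\Lambda_1(t)$. Letting $t\downarrow t_0$ gives $\chi''\{\Lambda_1(t_0)\}=0$. Since $r=\chi'\circ\Lambda_1$ near $t_0$, it follows that $r'(t_0)=0$.

Thus $r$ is continuous on $I$ and has zero derivative outside a locally finite set. It is therefore constant on $I$, a contradiction. ∎

**Proof of Theorem 1.** (a) By (2), the second structure has the same $F_s$ and $f_s$. Put $g_s=(\tilde\gamma_s-\gamma_s)\circ M_s$. This function is analytic on the open interval $\{y>0:M_s(y)<\sup\tilde M_s\}$, which contains every $H_s(v,t)$ with $t>0$. Subtracting the two versions of (3),
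$$g_s\{H_s(v,t)\}=\log\frac{\lambda_s(t)\sigma_s(t)}{\tilde\lambda_s(t)\tilde\sigma_s(t)}+\log\frac{\theta^*(v,t)}{\tilde\theta^*(v,t)} .$$
So (A.1) holds, and each $g_s$ is constant by Lemma A.1. Hence $\theta^*/\tilde\theta^*$ does not depend on $v$. It equals 1 at $v=\infty$, so $\tilde\theta^*=\theta^*$.

The same argument with $Y\equiv1$ gives $\tilde\theta=\theta$, hence $\tilde\eta=\eta$. It also gives $\tilde\lambda_s=\lambda_s/c_s$ for constants $c_s$. Then $M_s(y)=\tilde M_s(y/c_s)$ on an interval, and uniqueness of Laplace transforms completes the proof.

(b) Absorb the constant ratio into $U$, so that $\lambda_1=\lambda_2=\lambda$, and drop the subscript $s$. Fix $\nu>0$. Given $(X,U,Z)$, let $\tilde U$ be gamma distributed with shape $U/\nu$ and scale $\nu$, with $\tilde U=0$ if $U=0$. Leave $Z,\sigma_s,\eta$ unchanged and set
$$\tilde\lambda=\lambda e^{\nu\Lambda},\qquad\tilde\theta=\theta e^{\nu(H-\Lambda)} .$$
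Then $\tilde H=(e^{\nu H}-1)/\nu$, and
$$E(e^{-\tilde U\tilde H}\mid X,U,Z)=(1+\nu\tilde H)^{-U/\nu}=e^{-UH}.$$
The law of $(T^v,Y^v)$ over follow-up given $X$ is unchanged for every $v$, and so is the observed data law. The new structure satisfies IV and V. Because $H<\Lambda$ just after protection begins, $\tilde\theta\ne\theta$ and $\tilde\theta^*\ne\theta^*$. ∎

**Proof of Corollary 1.** Since $F_s=M_s(H_s)$, one has $q_s=\lambda_s\theta/\partial_vH_s$, where
$$\partial_vH_s(v,t)=\lambda_s(v)\{1-\theta(v,v)\}+\int_v^t\lambda_s(u)\,\partial_v\theta(v,u)\,du.\tag{A.2}$$
Therefore $\partial_t\log|q_s|=\lambda_s'/\lambda_s+\partial_t\log\theta-q_s\,\partial_v\log\theta$, and
$$B=-(\log r)'(t)-(q_1-q_2)\,\partial_v\log\theta .$$
At $v=t$, (A.2) gives $q_1=q_2=\theta/(1-\theta)$. Hence $B(t,t)=-(\log r)'(t)$, and the formula follows. ∎

## Appendix A2 Asymptotic distribution of the estimator

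### A2.1 Preliminary estimates

Let $\delta_n=n^{-3/10}(\log n)^{1/2}$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm. Regard the estimates for $v=\infty$ as functions of $(v,t)$ that are constant in $v$.

**Lemma A.2.** *Let $\hat h$ be any estimate in Step 1, with target $h$, on a compact subset of $\operatorname{int}\mathcal W$. Then $\sup|\hat h-h|=O_p(\delta_n)$. Moreover $\hat h-h=\mathcal E_n+\mathcal R_n$, where $\|\mathcal R_n\|=o_p(n^{-1/2})$ and:*

*(i) $E\langle\varphi,\mathcal E_n\rangle^2\le C\|\varphi\|^2/n$ for every $\varphi\in L^2$;*

*(ii) for each fixed $\varphi\in L^2$, $\langle\varphi,\mathcal E_n\rangle=\mathbb P_n\iota_\varphi+o_p(n^{-1/2})$ for some mean-zero, square-integrable $\iota_\varphi$.*

*Proof.* Consider $h=f_s$, and let $h_n$ be the estimate with the true weights. By (2), $Eh_n$ is the kernel smooth of $h$. Its bias is $O(b^3)=o(n^{-1/2})$.

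The summands are $O(b^{-2})$ and have variance $O(b^{-2})$. Bernstein's inequality on a grid of mesh $1/n$, with Lipschitz continuity of $K$, gives
$$\sup|h_n-Eh_n|=O_p\big[\{\log n/(nb^2)\}^{1/2}\big]=O_p(\delta_n).$$

Next, $\langle\varphi,h_n\rangle=\mathbb P_n\{W_sY\varphi_b(V,T)\}$, where $\varphi_b$ is the kernel smooth of $\varphi$ extended by zero. For $g$ supported near the compact set, (2) gives $E\{W_s^2Yg(V,T)^2\}\le C\|g\|^2$. Since $\|\varphi_b\|\le C\|\varphi\|$ and $\varphi_b\to\varphi$ in $L^2$, (i) and (ii) hold for $h_n-Eh_n$.

If $\kappa$ is estimated, Taylor's theorem gives, uniformly,
$$\hat h-h_n=(\hat\kappa-\kappa)^{\!\top}\mathbb P_n\{\partial_\kappa W_s\,YK_b(V-v)K_b(T-t)\}+O_p(n^{-1}b^{-2}).$$
The last term is $o_p(n^{-1/2})$. Because $|\partial_\kappa W_s|\le CW_s$, the mean of the sample average is the kernel smooth of a bounded function $\dot h$. As above, that average is uniformly $O_p(1)$ and converges in probability to $\dot h$ in $L^2$. Take $\mathcal E_n=h_n-Eh_n+\dot h^{\top}\mathbb P_n\iota$, where $\iota$ is the influence function of $\hat\kappa$.

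The other three estimates are handled in the same way, with smoothing in one coordinate or none. Monotonicity of the indicators in $t$ controls the error between grid points. ∎

### A2.2 Stability of the regression

Let $\mathcal G$ be the Hilbert space of pairs $h=(h_1,h_2)\in L^2(\Omega)^2$ of the following form. The first component is $h_1=g_1(F_1)$, with mean zero on $\Omega$. The second is $h_2=g_{2,i}(F_2)$ on $D_i$, with mean zero on each disc. Define $Ah=\Pi(h_1-h_2)$.

The following fact is used twice. Let $\omega$ be one of $t,F_1,F_2$, and let $w_\omega$ be its density under Lebesgue measure on a disc $D$ of regular points. Then
$$w_\omega(y)\ge c\,\operatorname{dist}\{y,\partial\omega(D)\}^{1/2},\qquad y\in\omega(D).\tag{A.3}$$
Indeed, $\omega$ is part of a $C^3$ coordinate system near every point of $D$. Using interior points, this bounds $w_\omega$ below on compact subsets of $\operatorname{int}\omega(D)$. Near a point where $\omega$ is extreme, the image of $D$ has a $C^2$ boundary and so contains a disc tangent at that point. The chords of this disc give (A.3) near the endpoints.

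**Lemma A.3.** *If the discs are admissible, then $\|Ah\|\ge c\|h\|$ for all $h\in\mathcal G$.*

*Proof. Injectivity.* Suppose $Ah=0$. On each disc, $g_1(F_1)-g_2(F_2)=g_0(t)$ almost everywhere. By (A.3), the three functions are locally square integrable on the interiors of the ranges.

Work on a small open rectangle in the coordinates $(a,t)$, on which $\zeta$ is $C^2$ and nowhere zero. The vector field $\partial_t-\zeta\partial_a$ annihilates $g_2(\Phi)$ as a distribution, as is seen by approximating $g_2$ by smooth functions. Hence
$$g_0'(t)=-\zeta(a,t)\,g_1'(a)\tag{A.4}$$
in the sense of distributions. Integrate against a smooth, compactly supported $\chi(a)$ with $\int\chi=1$. This gives $g_0'(t)=\int g_1\,\partial_a(\zeta\chi)\,da$, which is continuous in $t$. Then $g_1'=-g_0'/\zeta$ is continuous too, and (A.4) holds pointwise.

There are now two possibilities on the rectangle. Either $g_0'$ and $g_1'$ vanish identically, or neither vanishes anywhere. In the second case $\zeta=-g_0'(t)/g_1'(a)$, so the curvature is zero throughout the rectangle.

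Thus $\{a\in\mathcal I:g_1'(a)=0\}$ is both open and closed in $\mathcal I$. It is nonempty because the curvature is nonzero somewhere. Since $\mathcal I$ is an interval, $g_1$ is constant. By (A.4), $g_0$ is constant on each disc, and hence so is $g_2$. The mean-zero conditions give $h=0$.

*Lower bound.* The argument uses compactness of conditional expectations, as in Breiman and Friedman (1985). On a disc $D$, any two distinct functions $\omega,\omega'$ among $t,F_1,F_2$ form a local diffeomorphism. By compactness of $D$, they have a bounded joint density $w_{\omega\omega'}$. By (A.3),
$$\iint\frac{w_{\omega\omega'}^2}{w_\omega w_{\omega'}}\le C\int_{\omega(D)} w_\omega^{-1}\int_{\omega'(D)} w_{\omega'}^{-1}<\infty .$$
The conditional expectation from functions of $\omega$ to functions of $\omega'$ is therefore Hilbert–Schmidt. In particular, a weakly null sequence of functions of $\omega$ is asymptotically orthogonal to any bounded sequence of functions of $\omega'$.

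Suppose $\|h^j\|=1$ and $Ah^j\to0$. Along a subsequence $h^j$ converges weakly, and by injectivity the limit is zero. Put $h_0^j=(\mathrm{Id}-\Pi)(h_1^j-h_2^j)$, which is bounded in $L^2$ and is a function of $t$ on each disc. Then
$$\|Ah^j\|^2=1-2\langle h_1^j,h_2^j\rangle-\langle h_0^j,h_1^j\rangle+\langle h_0^j,h_2^j\rangle\to1,$$
a contradiction. ∎

### A2.3 Proof of Theorem 2

Let $\mathcal G_m\subset\mathcal G$ consist of the pairs generated by polynomials of degree at most $m$. Additive constants affect neither Step 2 nor (6), so collections of polynomials are identified with their centered versions in $\mathcal G_m$.

Markov's inequality states that $\sup|p'|\le2m^2\sup|p|/l$ for a polynomial of degree at most $m$ on an interval of length $l$. Hence $|p|$ is at least half its maximum on an interval of length $c/m^2$. Bound (A.3) holds for $F_2$ on each disc, and for $F_1$ on $\Omega$ with range $\bar{\mathcal I}$. Each component $p$ of $h\in\mathcal G_m$ therefore satisfies
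$$\sup|p|\le Cm^{3/2}\|h\|,\qquad\sup|p'|\le Cm^{7/2}\|h\|\tag{A.5}$$
on its range. Taylor expansion and repeated use of Markov's inequality extend (A.5) to an $m^{-2}$-neighborhood of the range.

Let $A_m$ be the restriction of $A$ to $\mathcal G_m$. Let $\hat A_m$ be the same operator with the polynomials evaluated at $\hat F_s$. Lemma A.2 and (A.5) give $\|\hat A_m-A_m\|=O_p(m^{7/2}\delta_n)$. By Lemma A.3, $A_m$ is bounded above and below uniformly in $m$. The least squares inverses therefore satisfy
$$\|A_m^+\|\le C,\qquad\|\hat A_m^+-A_m^+\|=O_p(m^{7/2}\delta_n).$$

A function analytic near a compact interval can be approximated there by polynomials of degree $m$ with uniform error $O(e^{-cm})$ (Bernstein's approximation theorem). So there is a collection $p^\circ$ that approximates $\gamma_1,\gamma_2$ to within $o(1/n)$ on fixed neighborhoods of the ranges. Put
$$\varepsilon_s=(\hat f_s-f_s)/f_s-\gamma_s'(F_s)(\hat F_s-F_s),\qquad\varepsilon=\varepsilon_1-\varepsilon_2 .$$
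By (4) and Taylor's theorem,
$$\Pi(\log\hat f_1-\log\hat f_2)-\hat A_mp^\circ=\Pi\varepsilon+O_p(\delta_n^2)$$
in $L^2(\Omega)$. Since $A_m^+\Pi=A_m^+$ and $\|\varepsilon\|=O_p(\delta_n)$,
$$\hat p-p^\circ=A_m^+\varepsilon+O_p(m^{7/2}\delta_n^2)=A_m^+\varepsilon+o_p(n^{-1/2}).\tag{A.6}$$

(a) Let $P_m$ be the orthogonal projection onto $A\mathcal G_m$, a space of dimension $O(m)$. Apply Lemma A.2(i) to an orthonormal basis, absorbing the bounded factors $1/f_s$ and $\gamma_s'(F_s)$ into $\varphi$. This gives $\|P_m\varepsilon\|=O_p\{(m/n)^{1/2}\}$, and (A.6) gives the same bound for $\|\hat p-p^\circ\|$.

By (A.5), $\hat p_1-\gamma_1$ is within $O_p(m^2/\sqrt n)$ of a constant, uniformly on $\mathcal I$. By (5) and uniform consistency, the arguments of $\hat p_1$ in (6) lie in $\mathcal I$ with probability tending to one. This proves (a).

(b) By (3) and Taylor's theorem, $\log\hat\theta^*_{\rm or}-\log\theta^*$ equals a linear combination of the errors of the four preliminary estimates, with bounded coefficients, plus $O_p(\delta_n^2)$. Its integral against $u$ is asymptotically linear by Lemma A.2.

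For $h\in\mathcal G$ with $h_1=g_1(F_1)$, define
$$\Gamma(h)=\iint_{\mathcal C}u(v,t)\,\big[g_1\{F_1(v,t)\}-g_1\{F_1(\infty,t)\}\big]\,dv\,dt .$$
Replace $\gamma_1$ by $p_1^\circ$, and then $\hat F_1$ by $F_1$ using (A.5). This gives
$$\iint_{\mathcal C}u\,(\log\hat\theta^*-\log\hat\theta^*_{\rm or})=-\Gamma(\hat p-p^\circ)+O_p(m^4n^{-1/2}\delta_n),$$
and the remainder is $o_p(n^{-1/2})$.

Because $\partial_tF_1>0$, both $F_1(v,t)$ and $F_1(\infty,t)$ have bounded densities under Lebesgue measure on $\mathcal C$. By (5), these densities are supported in a compact subset of $\mathcal I$. So (A.3) shows that $\Gamma$ is a bounded functional on $\mathcal G$. By Lemma A.3 and the Riesz representation theorem, $\Gamma(h)=\langle\varphi,Ah\rangle$ for some $\varphi\in A\mathcal G$.

The rest is the usual series argument (cf. Newey, 1997). By (A.6),
$$\Gamma(\hat p-p^\circ)=\langle P_m\varphi,\varepsilon\rangle+o_p(n^{-1/2}).$$
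Polynomials are dense in $\mathcal G$, so $P_m\varphi\to\varphi$. Lemma A.2(i) then gives $\langle P_m\varphi-\varphi,\varepsilon\rangle=o_p(n^{-1/2})$. Finally, $\langle\varphi,\varepsilon\rangle$ is asymptotically linear by Lemma A.2(ii). The central limit theorem completes the proof. ∎

### A2.4 Proof of Proposition 1

By (A.2), $\partial_vH_s>0$ near $(t_0,t_0)$. Also,
$$
\begin{aligned}
r(t)\,\partial_vH_1-\partial_vH_2&=\lambda_1(v)\{1-\theta(v,v)\}\{r(t)-r(v)\}+\int_v^t\lambda_1(u)\,\partial_v\theta(v,u)\{r(t)-r(u)\}\,du\\
&=(t-v)\big[\lambda_1(t_0)\{1-\theta(t_0,t_0)\}r'(t_0)+o(1)\big]
\end{aligned}
$$
as $(v,t)\to(t_0,t_0)$. Near this point, $\zeta$ is a positive continuous multiple of the left side. So every nearby point with $v<t$ is regular, and $\zeta$ extends continuously by zero to $v=t$.

Put $a_0=F_1(\infty,t_0)$. In the coordinates $(a,t)$, the set $\mathcal W$ is locally $\{a\le F_1(\infty,t)\}$. For small $\epsilon$ it contains the rectangle $[a_0-\epsilon,a_0]\times[t_0,t_0+\epsilon]$. This rectangle meets the diagonal $v=t$ only at its corner $(a_0,t_0)$. Hence all levels in $[a_0-\epsilon,a_0]$ are regular, and $\zeta$ vanishes at that corner only.

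If the curvature were zero throughout the interior of the rectangle, $\zeta$ would factor into a function of $a$ times a function of $t$. By continuity,
$$\zeta(a_0,t_0)\,\zeta(a_0-\epsilon,t_0+\epsilon)=\zeta(a_0,t_0+\epsilon)\,\zeta(a_0-\epsilon,t_0).$$
The left side is zero and the right side is not. So some regular point with level in $(a_0-\epsilon,a_0)$ has nonzero curvature.

The union of the given interval with $[a_0-\epsilon,a_0]$ is a compact interval of regular levels. Regular points form an open set. Finitely many intervals $F_1(\operatorname{int}D_i)$, each meeting this compact interval, therefore cover it. Adding a disc around the point of nonzero curvature gives an admissible family. ∎

## Appendix A3 Details for Section 4

### A3.1 Proof of Theorem 3

The incidence ratio
$$R_s(v,t)=\frac{f_s(v,t)}{f_s(\infty,t)}=\frac{E[\theta^*(v,t)N_s\{H_s(v,t)\}]}{N_s\{\Lambda_s(t)\}}$$
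is identified, where the expectation is over $(\theta,\eta)$. So is $\beta_s=\partial_t\log f_s(\infty,t)$. The definitions give
$$\beta=\ell-e,\qquad e'=\ell e-d,\qquad\lambda_s^2N_s''(\Lambda_s)/N_s(\Lambda_s)=e_s^2+d_s.\tag{A.7}$$

Let $\xi=1-\theta(t,t)$. At $v=t$, (A.2) gives $\partial_vH_s=\lambda_s\xi$ and $\partial_v^2H_s=\lambda_s(\ell_s\xi+\xi_1)$, where the random variable $\xi_1$ does not depend on $s$. Evaluating at $v=t$, define
$$\mu=E\,\partial_v\theta^*,\qquad c_1=E(\theta^*\xi),\qquad p=E(\theta^*\xi^2)/c_1 .$$
These are $C^1$ functions of $t$, with $c_1>0$ and $0<p<1$.

Write $\equiv$ for equality modulo $\operatorname{span}\{1,e\}$. Differentiating $R$ at $v=t$ and using (A.7),
$$\partial_vR=\mu-c_1e,\tag{A.8}$$
$$\partial_v^2R\equiv c_1p\,(e^2+d)-c_1\ell e=(2p-1)c_1e^2-(1-p)c_1\beta e-p\,c_1e'.\tag{A.9}$$

Take a second structure with the same $f_s$. By (A.8),
$$\tilde c_1\tilde e=c_1e+\tilde\mu-\mu\qquad\text{on }(0,J).$$
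Hence $\operatorname{span}\{1,\tilde e\}=\operatorname{span}\{1,e\}$, and differentiating in $t$ gives $\tilde c_1\tilde e'\equiv c_1e'$. Substitute these relations into (A.9) for the second structure and subtract from (A.9) for the first. Since $\beta e-e'=d-e^2$ and $\beta\equiv\ell$,
$$c_1\Big\{p+\tilde p-1-(2\tilde p-1)\frac{c_1}{\tilde c_1}\Big\}e^2+(p-\tilde p)c_1d+(1-\tilde p)(\tilde\mu-\mu)\,\ell\equiv0.\tag{A.10}$$

(a) The coefficient of $\ell$ in (A.10) must vanish. Since $\tilde p<1$, it follows that $\tilde\mu=\mu$.

(b) The five vectors remain independent on an interval $I_0$ around $t_0$. There (A.10) gives $\tilde p=p$ and $\tilde\mu=\mu$. In the submodel $c_1=p\,R_s(t,t)$, so $\tilde c_1=c_1$. Hence $\tilde e=e$ and $\tilde\ell=\ell$ on $I_0$. After rescaling $\tilde U$ in each stratum, $\tilde\Lambda_s=\Lambda_s+\alpha_s$ on $I_0$ for constants $\alpha_s$.

Let $\bar N_s(y)=\int_0^yN_s$, and define $\tilde{\bar N}_s$ likewise. For all $t$,
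$$\bar N_s\{\Lambda_s(t)\}=\int_0^tf_s(\infty,u)\,du=\tilde{\bar N}_s\{\tilde\Lambda_s(t)\}.$$
By analyticity, $\bar N_s(y)=\tilde{\bar N}_s(y+\alpha_s)$ for all $y>\max(0,-\alpha_s)$. Both functions are continuous on $[0,\infty)$ and vanish only at zero. Letting $y$ decrease to the bound therefore gives $\alpha_s=0$. Thus $\tilde N_s=N_s$, and $\tilde\Lambda_s=\Lambda_s$ on all of $[0,\tau]$. It follows that
$$\theta^*N_s(H_s)=\tilde\theta^*N_s(\tilde H_s)\qquad\text{for every }s.\tag{A.11}$$

Fix $v\in(0,J]$. Let $t_1\ge v$ be the largest time up to which $H_s(v,\cdot)=\tilde H_s(v,\cdot)$ for every $s$, and suppose $t_1<\tau$. Choose strata $s,s'$ such that
$$\Xi(t,y)=e_s(t,y_s)-e_{s'}(t,y_{s'})$$
is nonzero at $t=t_1$ and $y=H(v,t_1)$, where $H=(H_1,\dots,H_G)$. Divide (A.11) for $s$ by (A.11) for $s'$, and take the logarithmic derivative in $t$. This gives $\Xi(t,H)\,\theta=\Xi(t,\tilde H)\,\tilde\theta$.

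Near $(t_1,H(v,t_1))$, the function $\Xi$ is bounded away from zero and Lipschitz in $y$. So $|\partial_t(H-\tilde H)|\le C|H-\tilde H|$ just after $t_1$. Gronwall's inequality gives $H=\tilde H$ there, a contradiction.

Hence $\tilde\theta=\theta$, and (A.11) gives $\tilde\eta=\eta$. Continuity extends both equalities to $v=0$. ∎

### A3.2 Proof of Proposition 2

Set $p^1_{\tau+1}=1$. Under no waning, for $t\ge v$,
$$Q(v,t)=E\Big\{p_t^1\prod_{u<v}(1-p_u^0)\prod_{v\le u<t}(1-p_u^1)\Big\}.$$
For $t>v$, replacing $v$ by $v+1$ changes the factor $1-p_v^1$ to $1-p_v^0$, which is no larger. This proves necessity.

For sufficiency, define a measure on pairs $1\le T_0\le T_1\le\tau+1$. Give mass $Q(v,t)-Q(v+1,t)$ to $(v,t)$ when $v<t$, and mass $Q(t,t)$ to $(t,t)$. These masses are nonnegative, and they telescope to
$$P(T_0\ge v,\,T_1=t)=Q(v,t),\qquad v\le t.$$
Taking $v=1$ shows that the total mass is one. Summing over $t\ge v$ gives $P(T_0\ge v)=1-\sum_{t<v}Q(\tau+1,t)$. Thus $T_0$ has law $Q(\tau+1,\cdot)$.

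Give a person of type $(T_0,T_1)$ the probabilities $p_t^0=1(t\in\{T_0,T_1\})$ and $p_t^1=1(t=T_1)$. Then $T^v=T_0$ if $T_0<v$, and $T^v=T_1$ otherwise. Hence $T^v$ has law $Q(v,\cdot)$ for every $v$. ∎
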